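# On flexible and symplectic plane sextics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study surfaces of degree six with simple singularities in the complex projective plane, without assuming that they are algebraic. Every symplectic sextic is shown to have the homological type, and hence the singularities and combinatorial data, of an algebraic sextic. For smooth surfaces the same statement holds up to five explicit substitutions in the set of singularities. Examples show that each of the five substitutions is needed.

## 1. Introduction

### 1.1. Motivation and principal results

A plane sextic with simple singularities has a *homological type* $(L,h,\Sigma)$. Here $L$ is the second homology of the resolved double plane, $h$ is the pull-back of a line, and $\Sigma$ is the root lattice spanned by the exceptional curves. A. Degtyarev [D] proved that this triple determines the sextic up to rigid isotopy and complex conjugation. He deduced that the *uniqueness* problem for sextics belongs to differential topology.

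The *existence* problem, which asks what singularities a sextic can have, was solved by T. Urabe [U] and J.-G. Yang [Y]. Their restrictions come from the Riemann–Roch theorem on a $K3$-surface. We ask how much of this answer depends on the complex structure.

We call a surface in $\mathbb P^2$ a *flexible sextic* if it has the degree, the genus, and the local structure of a sextic with simple singularities. It is a *symplectic sextic* if it is also holomorphic for a tame almost complex structure. Precise definitions are given in Section 3.1.

Nonsingular symplectic sextics are isotopic to algebraic ones (V. Shevchishin [Sh], B. Siebert and G. Tian [ST]). By the recent preprint [LLS], so are nodal curves of any degree. Other singularities behave differently. B. Moishezon [M] found non-algebraic cuspidal curves of large degree, and S. Orevkov found a symplectic octic whose singularities are not realized algebraically (see [GS]). In degree six, the existence problem was solved for rational cuspidal curves by M. Golla and F. Kütle [GK]. We solve it for all sextics with simple singularities, of any genus and with any number of components.

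**Theorem 1.1.1.** *Every symplectic sextic $C$ with simple singularities has the homological type of an algebraic sextic $C_0$. The curve $C_0$ is unique up to rigid isotopy and complex conjugation, and $C$ and $C_0$ have the same combinatorial data.*

This theorem is proved in Section 4.2. The *combinatorial data* are the degrees of the components, the types of the singular points, and the distribution of the local branches among the components. Thus the lists of [U] and [Y] hold without change in the symplectic category.

For flexible curves the answer involves five inclusions of root lattices:

$$
3\mathbf A_2\subset\mathbf E_6,\quad
\mathbf A_5\oplus\mathbf A_2\subset\mathbf E_7,\quad
\mathbf A_8\subset\mathbf E_8,\quad
\mathbf E_6\oplus\mathbf A_2\subset\mathbf E_8,\quad
2\mathbf A_4\subset\mathbf E_8. \tag{1}
$$

The first four have index $3$, and the last has index $5$. A *substitution* replaces an orthogonal summand of a root lattice by its sublattice as in (1).

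**Theorem 1.1.2.** *Let $(L,h,\Sigma)$ be the homological type of a flexible sextic, and let $R$ be the lattice generated by the roots in the primitive hull of $\Sigma$. Then $(L,h,R)$ is the homological type of an algebraic sextic, and $\Sigma$ is obtained from $R$ by a sequence, possibly empty, of substitutions.*

**Corollary 1.1.3.** *Let $C$ be a flexible sextic such that $\pi_1(\mathbb P^2\smallsetminus C)$ has no dihedral quotient of order $6$ or $10$; for example, the group may be abelian. Then the conclusion of Theorem 1.1.1 holds for $C$.*

**Theorem 1.1.4.** *Each of the five pairs* (1) *is the pair $\Sigma\subset R$ of an irreducible flexible sextic. In particular, Theorem 1.1.1 is false for flexible sextics.*

The first two statements are proved in Section 3.4, and the last in Section 5.2.

**Remark 1.1.5.** Theorem 1.1.1 settles the existence half of the symplectic isotopy problem for these curves. We do not prove the other half, that $C$ is *isotopic* to $C_0$.

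### 1.2. Contents of the paper

In §2 we recall the realization theorem and prove a criterion for applying it. In §3 we define the homological type of a flexible sextic and compute its imprimitivity. The symplectic structure enters only in §4, where it rules out the substitutions. The examples are constructed in §5.

### 1.3. Sources of the ideas

Flexible curves were introduced, in the real setting, by O. Viro [V]. Proposition 3.2.1 is a quantitative version of the reducibility criterion in [D, §4.3].

The use of cyclic coverings to restrict divisible configurations on a $K3$-surface is due to V. Nikulin [N] and W. Barth [Ba]. D. Ruberman [R] studied the smooth counterpart for disjoint spheres. In §4 the classification of complex surfaces is replaced by a theorem of S. Bauer [B] and T.-J. Li [L]. The surgery of §5 is a variant of the annulus surgery of S. Finashin [F].

## 2. Integral lattices

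### 2.1. The realization theorem

A *root* is a vector of square $-2$. A *root lattice* is a negative definite lattice generated by roots. We write $\operatorname{discr}\Sigma=\Sigma^*/\Sigma$, and a tilde denotes the primitive hull in $L$.

**Theorem 2.1.1** (see [U] and [D, §§3.2–3.4, 5.1]). *Let $L$ be an even unimodular lattice of signature $(3,19)$, let $h\in L$ have square $2$, and let $\Sigma\subset h^\perp$ be a root lattice. Then $(L,h,\Sigma)$ is the homological type of an algebraic sextic if and only if*

1. *every root of $\tilde\Sigma$ belongs to $\Sigma$, and*
2. *$\frac12(r+h)\notin L$ for every root $r\in\Sigma$.*

*The sextic is unique up to rigid isotopy and complex conjugation.*

### 2.2. Root sublattices of finite index

We use the theorem of A. Borel and J. de Siebenthal [BS]. A maximal proper root sublattice of finite index in a root lattice is obtained by extending the Dynkin graph of one irreducible summand and deleting a vertex whose coefficient in the highest root is a prime $p$. The index is then $p$. The cases with $p$ odd are exactly those listed in (1).

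It follows that every root sublattice of odd index is obtained by substitutions. Apart from the five inclusions (1), the only proper inclusion of odd index into an irreducible root lattice is $4\mathbf A_2\subset\mathbf E_8$.

For $y\in\Sigma^*$, put
$$
\nu_\Sigma(y)=\min\{-z^2 : z\in y+\Sigma\}.
$$
This function is additive over orthogonal summands. Its values on the classes of order two are as follows (see [CS, Chapter 4]); the remaining irreducible root lattices have no such classes.

| $\Sigma$ | $\mathbf A_{2k-1}$ | $\mathbf D_{2k+1}$ | $\mathbf D_{2k}$ | $\mathbf E_7$ |
|---|---|---|---|---|
| $\nu_\Sigma$ | $k/2$ | $1$ | $1,\ k/2,\ k/2$ | $3/2$ |

**Lemma 2.2.1.** *Let $\Sigma\subset R$ be root lattices with $m=[R:\Sigma]$ odd. If $y\in R^*$ and $2y\in R$, then $\nu_\Sigma(my)=\nu_R(y)$.*

*Proof.* Each root of $\Sigma$ lies in one irreducible summand of $R$. We can therefore assume that $R$ is irreducible and that $m$ is an odd multiple of the index.

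If $R=\Sigma$, then $my\equiv y\bmod\Sigma$. If $y\in R$, then $my\in\Sigma$ and both sides vanish. The latter case covers $R=\mathbf E_6$ and $\mathbf E_8$, whose discriminant groups have odd order.

There remains the case $R=\mathbf E_7$, $\Sigma=\mathbf A_5\oplus\mathbf A_2$, $y\notin R$. Here $my$ represents the only element of order two in $\operatorname{discr}\Sigma$, and both sides equal $3/2$. ∎

### 2.3. A criterion

Let $L$, $h$, $\Sigma$ be as in Theorem 2.1.1, but without conditions 1 and 2. Put $S=\Sigma\oplus\langle h\rangle$ and $\mathcal K=\tilde S/S$. For $u\in\tilde S$, let $u_\Sigma\in\Sigma^*$ be its orthogonal projection.

**Proposition 2.3.1.** *Assume that $\nu_\Sigma(u_\Sigma)>2$ whenever $u\in\tilde S$ has order two in $\mathcal K$. Let $R$ be generated by the roots of $\tilde\Sigma$. Then $[R:\Sigma]$ is odd, and $(L,h,R)$ is the homological type of an algebraic sextic.*

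*Proof.* Choose a chain $\Sigma=R_0\subset\dots\subset R_n=R$ of root lattices with prime indices. Suppose that one of the indices is $2$, and let $R_j\subset R_{j+1}$ be the first such step. Then $m=[R_j:\Sigma]$ is odd.

Pick a root $r\in R_{j+1}\smallsetminus R_j$. We have $2mr\in\Sigma$ and $mr\notin\Sigma$, so $mr$ has order two in $\mathcal K$. Lemma 2.2.1 gives $\nu_\Sigma(mr)=\nu_{R_j}(r)\le2$, a contradiction. Hence $[R:\Sigma]$ is odd.

The lattice $R$ satisfies condition 1 by definition. Suppose that $\frac12(r+h)\in L$ for a root $r\in R$, and put $m=[R:\Sigma]$. Then $\frac12r\in R^*$, and $u=\frac m2(r+h)$ has order two in $\mathcal K$. Now
$$
\nu_\Sigma(u_\Sigma)=\nu_R(\tfrac12r)\le\tfrac12,
$$
again a contradiction. So Theorem 2.1.1 applies to $(L,h,R)$. ∎

## 3. Topology of flexible sextics

### 3.1. The double covering

**Definition 3.1.1.** A *flexible sextic* is a compact subset $C\subset\mathbb P^2$ with the following properties.

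1. Outside a finite set of *singular points*, $C$ is a smooth oriented surface.
2. Each singular point has an oriented smooth chart in which $C$, with its orientation, is a complex curve with a simple singularity.
3. The *components* of $C$, that is, the closures of the connected components of its smooth part, have positive degrees with sum $6$.
4. The surface $C'$ obtained by replacing each singularity by its Milnor fibre has genus $10$.

It is a *symplectic sextic* if its smooth part, with its orientation, is $J$-holomorphic for an almost complex structure $J$ that is tamed by the Fubini–Study form $\omega$ and is standard near each singular point in the chart of item 2.

Any two components intersect, so $C'$ is connected. For a $J$-holomorphic curve, item 4 is the adjunction formula and holds automatically.

Let $X\to\mathbb P^2$ be the double covering branched along $C$. Over a singular point $P=\{f=0\}$ it has the simple surface singularity $v^2=f$. Let $X^\circ$ be the complement of these points, and let $\bar X$ be the minimal resolution. Put
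$$
L=H_2(\bar X)/\mathrm{Tors}.
$$
Let $h\in L$ be the pull-back of the class of a line. Let $\Sigma=\bigoplus_P\Sigma_P$ be spanned by the exceptional curves. Then $h^2=2$ and $h\perp\Sigma$. The triple $(L,h,\Sigma)$ is the *homological type* of $C$.

Let $B_P$ be a Milnor ball at $P$, and put $F_P=C'\cap B_P$. By the simultaneous resolution of simple singularities [Br], $\bar X$ is diffeomorphic to the double covering branched along $C'$. This diffeomorphism preserves $h$ and identifies $\Sigma_P$ with the second homology of the preimage of $B_P$.

For a double covering $Z\to Y$ branched along $F$, we use the Smith exact sequence with $\mathbb F_2$-coefficients:
$$
H_{i+1}(Y,F)\xrightarrow{\ \Delta\ }H_i(Y,F)\oplus H_i(F)\xrightarrow{\ \mathrm{tr}+\mathrm{in}\ }H_i(Z)\longrightarrow H_i(Y,F). \tag{2}
$$
The second component of $\Delta$ is the boundary homomorphism of the pair $(Y,F)$.

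**Lemma 3.1.2.** *The group $H_1(\bar X)$ is finite of odd order, and $L$ is an even unimodular lattice of signature $(3,19)$.*

*Proof.* With $\mathbb F_2$-coefficients, $H_1(\mathbb P^2,C')=0$ and $H_2(\mathbb P^2,C')\to H_1(C')$ is onto. Hence (2) gives $H_1(\bar X;\mathbb F_2)=0$.

The Euler characteristic of $\bar X$ is $2\cdot3+18=24$. Its signature is $2-\frac12[C']^2=-16$. So $L$ has signature $(3,19)$, and it is unimodular by Poincaré duality.

Let $\tau$ be the deck translation of the covering branched along $C'$. The invariant part of $L\otimes\mathbb Q$ is spanned by $h$, so $\tau x=(x\cdot h)h-x$. The fixed surface of $\tau$ has class $3h$. Arnold's congruence $x\cdot\tau x\equiv x\cdot[\operatorname{Fix}\tau]\bmod2$ (see [A]) becomes
$$
(x\cdot h)^2-x^2\equiv3\,x\cdot h\pmod 2.
$$
Thus $x^2$ is even. ∎

### 3.2. Elements of order two

We keep the notation $S$ and $\mathcal K$ of Section 2.3.

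**Proposition 3.2.1.** *The elements of order two in $\mathcal K$ correspond bijectively to the unordered splittings $C=A\cup B$ into two nonempty complementary unions of components. If $u\in\tilde S$ represents the element corresponding to $A\cup B$, then*
$$
\nu_\Sigma(u_\Sigma)=\tfrac12\deg A\cdot\deg B\ge\tfrac52 .
$$

*Proof.* All homology groups in this proof have coefficients in $\mathbb F_2$. By Lemma 3.1.2, $H_2(\bar X)=L/2L$. The map $u\mapsto2u$ identifies the elements of order at most two in $\mathcal K$ with the kernel of $S/2S\to L/2L$.

If $H_3(Y)=0$, the boundary map $H_3(Y,F)\to H_2(F)$ is injective. By (2), the transfer $H_2(Y,F)\to H_2(Z)$ is then injective as well. This applies to $(\mathbb P^2,C')$ and to each pair $(B_P,F_P)$. In the latter case the dimensions agree, so the transfer gives
$$
H_1(F_P)=H_2(B_P,F_P)\cong\Sigma_P/2\Sigma_P .
$$
The transfer of a line is $h$. Therefore the kernel in question is that of the inclusion homomorphism
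$$
H_2(\mathbb P^2)\oplus\bigoplus_PH_2(B_P,F_P)\longrightarrow H_2(\mathbb P^2,C').
$$
Since the degree of $C'$ is even, there is an exact sequence
$$
0\to H_2(\mathbb P^2)\to H_2(\mathbb P^2,C')\to H_1(C')\to0.
$$
So our kernel maps isomorphically onto
$$
\operatorname{Ker}\Bigl[\bigoplus_PH_1(F_P)\to H_1(C')\Bigr]\cong H_2\Bigl(C',\bigcup_PF_P\Bigr)\Big/[C'].
$$
The relative group on the right has a basis formed by the components of $C$, and $[C']$ is their sum. This proves the first assertion.

It also describes the local part $u_P\in\operatorname{discr}\Sigma_P$ of $u$. Twice this part corresponds to the sum of those boundary circles of $F_P$ that lie on $A$. As $F_P$ is connected, this sum is nonzero exactly when $P\in A\cap B$. We claim that
$$
\nu_{\Sigma_P}(u_P)=\tfrac12(A\cdot B)_P. \tag{3}
$$
Both sides vanish unless $P\in A\cap B$, so let $P$ be such a point.

Germs of types $\mathbf A_{2k-1}$, $\mathbf D_{2k+1}$, $\mathbf E_7$ have two branches, with intersection indices $k$, $2$, $3$, respectively. In each case the discriminant has a single element of order two, and (3) follows from the table in Section 2.2.

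The germ $x(y^2-x^{2k-2})$ of type $\mathbf D_{2k}$ has three splittings, with intersection indices $2$, $k$, $k$. They give the three nonzero elements of the discriminant. The symmetry $y\mapsto-y$ induces an isometry of $\Sigma_P$ that interchanges the last two. These two elements therefore have the same value of $\nu$. By the table, that value is $k/2$, and the first element has value $1$. This proves (3).

Summing (3) over all singular points gives $\frac12A\cdot B=\frac12\deg A\cdot\deg B$. ∎

### 3.3. Elements of odd order

Let $p$ be an odd prime. By excision and duality, $H^2(\bar X,X^\circ;\mathbb F_p)=\Sigma/p\Sigma$ and $H^1(\bar X,X^\circ;\mathbb F_p)=0$. The exact sequence of the pair reads
$$
0\to H^1(\bar X;\mathbb F_p)\to H^1(X^\circ;\mathbb F_p)\xrightarrow{\ \delta\ }\Sigma/p\Sigma\to H_2(\bar X;\mathbb F_p). \tag{4}
$$
The $P$-component of $\delta\alpha$ is nonzero exactly when $\alpha$ is nontrivial on the link of $P$ in $X$. This follows from the same sequence for a neighborhood of the exceptional divisor over $P$, which is simply connected.

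Let $R$ be as in Theorem 1.1.2.

**Lemma 3.3.1.** *Assume that $[R:\Sigma]$ is odd and greater than $1$. Then, for $p=3$ or $5$, the space $X^\circ$ has a connected cyclic covering of degree $p$ of one of the following two kinds:*

1. *it is trivial over all links;*
2. *the singular points over whose links it is nontrivial form one of the five sublattices* (1), *and $p$ is the corresponding index.*

*Moreover, $\pi_1(\mathbb P^2\smallsetminus C)$ has a dihedral quotient of order $2p$.*

*Proof.* Choose a minimal root lattice $R_1$ with $\Sigma\subsetneq R_1\subset R$. By Section 2.2, it arises from one of the inclusions (1), applied to a summand $\Sigma_0$ of $\Sigma$. Thus $R_1=\Sigma+\mathbb Z\,\frac xp$ for some $x\in\Sigma_0$. In each of the five cases, $x$ is nonzero modulo $p$ in every irreducible summand of $\Sigma_0$.

If $H^1(\bar X;\mathbb F_p)\ne0$, we obtain a covering of the first kind. Otherwise $H_2(\bar X;\mathbb F_p)=L/pL$, and the image of $x$ in this group is zero. By (4), $x=\delta\alpha$ for some $\alpha$, which defines a covering of the second kind.

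The part of $H^1(X^\circ;\mathbb F_p)$ invariant under the deck translation is $H^1(\mathbb P^2\smallsetminus\operatorname{Sing}C;\mathbb F_p)=0$. So the deck translation acts as $-1$. The composite covering of $\mathbb P^2\smallsetminus C$ is therefore Galois, with dihedral group of order $2p$. ∎

### 3.4. Proof of Theorem 1.1.2 and Corollary 1.1.3

Lemma 3.1.2 and Proposition 3.2.1 verify the hypotheses of Proposition 2.3.1. Hence $(L,h,R)$ is algebraic and $[R:\Sigma]$ is odd. By Section 2.2, $\Sigma$ is obtained from $R$ by substitutions. This proves the theorem.

Under the hypothesis of the corollary, Lemma 3.3.1 gives $R=\Sigma$. Uniqueness is part of Theorem 2.1.1. The assertion about combinatorial data is the next lemma. ∎

**Lemma 3.4.1.** *If a flexible sextic $C$ and an algebraic sextic $C_0$ have the same homological type, they have the same combinatorial data.*

*Proof.* After composing with an element of the Weyl group of $\Sigma$, we can assume that the isomorphism of types matches the classes of the exceptional curves.

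Let $c_i\in L$ be the class of the proper lift of a component $C_i$ of $C$. Then $2c_i-(\deg C_i)h\in\Sigma$, so $c_i\in\tilde S$. The class $c_i$ is determined by its products with $h$ and with the exceptional curves. These products are computed from the combinatorial data by the same local rules as for an algebraic curve. Thus the classes $c_i$ form a *virtual decomposition* in the sense of [D, §4.2], with all terms in $\tilde S$.

Yang's theorem ([Y]; see [D, §4.2]) states that the decomposition of $C_0$ into components is the unique maximal virtual decomposition with all terms in $\tilde S$. It therefore refines that of $C$.

By Proposition 3.2.1, a curve with $k$ components has exactly $2^{k-1}-1$ elements of order two in $\mathcal K$. So the two curves have the same number of components, and the two decompositions coincide. ∎

## 4. Symplectic sextics

### 4.1. Coverings with torsion canonical class

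**Theorem 4.1.1** (Bauer [B], Li [L]). *A closed connected symplectic $4$-manifold $W$ whose first Chern class is torsion has $b_2^+(W)\le3$.*

For such a manifold, $2e+3\sigma=c_1^2=0$. Hence
$$
e(W)=3(e+\sigma)=6(1-b_1+b_2^+)\le24. \tag{5}
$$

Consider a finite connected unramified covering of $X^\circ$. Near a singular point, $X$ is a quotient $\mathbb C^2/G$ with $G\subset SU(2)$. So the covering is completed by adding points of the form $\mathbb C^2/G'$ with $G'\subset G$. Let $W$ be the minimal resolution of the completed covering.

**Proposition 4.1.2.** *If $C$ is a singular symplectic sextic, then $W$ admits a symplectic structure with $2c_1=0$.*

*Proof.* **Step 1: making $J$ integrable near $C$.** Let $C^\circ$ be the complement in $C$ of small open balls about the singular points. The structure $J$ is integrable near a collar of $\partial C^\circ$.

Every component of $C^\circ$ has nonempty boundary, so the normal bundle of $C^\circ$ is trivial. Each collar annulus has a holomorphic product neighborhood. Its framing can be adjusted at will by multiplying the normal coordinate by a power of the coordinate on the annulus.

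We can therefore choose a tubular neighborhood map $C^\circ\times D^2\to\mathbb P^2$ that is holomorphic over the collars and has complex linear differential along the zero section. The product complex structure then agrees with $J$ over the collars and at all points of $C^\circ$. In particular, it is tamed by $\omega$ near $C^\circ$.

Together with $J$ in the balls, this gives a tame integrable structure near $C$. The space of tame structures on a symplectic vector space is contractible, so this structure extends to a tame one on $\mathbb P^2$, after shrinking the neighborhood. From now on, $J$ is integrable on a neighborhood $U$ of $C$.

**Step 2: the symplectic form.** Let $g\colon W\to\mathbb P^2$ be the projection. Over $U$, the manifold $W$ is complex and $g$ is holomorphic. Over $\mathbb P^2\smallsetminus C$, the map $g$ is a covering. Thus $J$ lifts to an almost complex structure on $W$ for which $g$ is holomorphic. We denote it again by $J$.

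Since the exceptional curves of $W$ have negative definite intersection form, some divisor supported on them has positive degree on each of them. Its line bundle $M$ is $g$-ample over $U$ and is trivialized away from the exceptional curves.

Hence every point of $C$ has a neighborhood over which $M$ carries a Hermitian metric of positive curvature. Over $\mathbb P^2\smallsetminus C$, take the flat metric. Patch the logarithms of these metrics by a partition of unity pulled back from $\mathbb P^2$. The curvature of the result is a closed real $2$-form $\eta$ on $W$, supported in $g^{-1}(U)$.

Let $\xi\ne0$ be a vector with $dg(\xi)=0$. It is based at a point of $g^{-1}(C)$. The differential and the Levi form of any function pulled back from $\mathbb P^2$ vanish on $\xi$. Consequently, $\eta(\xi,J\xi)$ is a convex combination of the values of the local positive curvature forms, and so it is positive.

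For all other nonzero vectors, $g^*\omega(\xi,J\xi)>0$. By compactness of the unit sphere bundle, $g^*\omega+\varepsilon\eta$ tames $J$ for small $\varepsilon>0$. This form is closed, hence symplectic.

**Step 3: the canonical class.** Let $K$ be the canonical bundle of $(\mathbb P^2,J)$. Let $\mathcal O(C)$ be the line bundle that is holomorphic on $U$ and has a section with divisor $C$. The bundle $K^{2}\otimes\mathcal O(C)$ has degree zero.

Off $g^{-1}(C)$, the differential of $g$ identifies the pull-back of this bundle with $K_W^{2}$. Near a point of $C=\{f=0\}$, a generator pulls back to
$$
\frac{(dx\wedge dy)^2}{f}=\Bigl(\frac{dx\wedge dy}{v}\Bigr)^2,\qquad v^2=f.
$$
The form $dx\wedge dy/v$ has neither zeros nor poles on the smooth part of $X$. The same holds on an unramified covering of that part. It also holds on $W$, because minimal resolutions of simple singularities are crepant. So the identification extends to an isomorphism over $W$, and $2c_1(W)=0$. ∎

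### 4.2. Proof of Theorem 1.1.1

By Theorems 1.1.2 and 2.1.1 and Lemma 3.4.1, it suffices to show that $R=\Sigma$. Suppose otherwise. Then $C$ is singular, and Lemma 3.3.1 provides a cyclic covering of degree $p$. Let $W$ be the corresponding manifold.

If the covering is of the first kind, then $e(W)=24p$.

If it is of the second kind, there is one point $P'$ over each branch point $P$. Over $\mathbf A_{pk-1}$ it has type $\mathbf A_{k-1}$, where $\mathbf A_0$ means a smooth point. Over $\mathbf E_6$ it has type $\mathbf D_4$. The exceptional divisor of a point with Milnor number $\mu$ has Euler characteristic $\mu+1$. Hence
$$
e(W)=p\Bigl(24-\sum(\mu_P+1)\Bigr)+\sum(\mu_{P'}+1),
$$
with both sums taken over the branch points. The five cases are as follows.

| Branch points | $p$ | Points above them | $e(W)$ |
|---|---|---|---|
| $3\mathbf A_2$ | $3$ | $3\mathbf A_0$ | $3\cdot15+3=48$ |
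| $\mathbf A_5\oplus\mathbf A_2$ | $3$ | $\mathbf A_1\oplus\mathbf A_0$ | $3\cdot15+3=48$ |
| $\mathbf A_8$ | $3$ | $\mathbf A_2$ | $3\cdot15+3=48$ |
| $\mathbf E_6\oplus\mathbf A_2$ | $3$ | $\mathbf D_4\oplus\mathbf A_0$ | $3\cdot14+6=48$ |
| $2\mathbf A_4$ | $5$ | $2\mathbf A_0$ | $5\cdot14+2=72$ |

In every case $e(W)>24$. This contradicts Proposition 4.1.2 and (5). ∎

## 5. Examples

### 5.1. Trigonal curves with dihedral coverings

Let $\Sigma$ be one of the five sublattices (1), and let $p$ be its index. There is an affine curve
$$
\Gamma=\{y^3+b_2(x)y^2+b_4(x)y+b_6(x)=0\},\qquad\deg b_i\le i,
$$
with set of singularities $\Sigma$, whose associated rational elliptic surface has a section of order $p$ and a nonsingular fibre at $x=\infty$.

For $p=3$, take $4y^3+(\ell y+c)^2=0$, where $\ell(x)$ is linear and $c(x)$ is cubic. The section $y=0$ has order three, and the discriminant is proportional to $c^3(\ell^3-27c)$. For generic $\ell$, a root of $c$ of multiplicity $m$ gives a point of type $\mathbf A_{3m-1}$. This yields $3\mathbf A_2$, $\mathbf A_5\oplus\mathbf A_2$, and $\mathbf A_8$. The choice $\ell=x$, $c=x^2(x-1)$ yields $\mathbf E_6\oplus\mathbf A_2$.

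For $p=5$, take the elliptic modular surface of $\Gamma_1(5)$, whose singular fibres are $I_5,I_5,I_1,I_1$ (see [Be]).

A homomorphism from the free group on three meridians of a vertical line to the dihedral group $\mathbb D_{2p}$ of order $2p$, sending the meridians to reflections, is given by a *coloring* $(a_1,a_2,a_3)\in\mathbb F_p^3$. The braid group acts on colorings linearly. It fixes the constant colorings and preserves $a_1-a_2+a_3$. The kernel of this linear form is an invariant complement to the constants. As a module it is $H^1(E;\mathbb F_p)$, where $E$ is the elliptic fibre.

The torsion section thus gives a nonconstant coloring invariant under the braid monodromy. By the Zariski–van Kampen theorem, it defines an epimorphism
$$
\rho\colon\pi_1(\mathbb C^2\smallsetminus\Gamma)\to\mathbb D_{2p}.
$$
The braid group acts through $SL_2(\mathbb F_p)$, transitively on the nonzero vectors. So, in a suitable geometric basis, the coloring is $(a,b,b)$ with $a\ne b$.

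### 5.2. Proof of Theorem 1.1.4

At infinity, the three sheets of $\Gamma$ are asymptotic to $y=\lambda_ix^2$ with distinct $\lambda_i$. After a change $y\mapsto y+\lambda x^2$, all $\lambda_i$ are nonzero. The closure of $\Gamma$ is then a sextic with one point at infinity. Replace the singularity at that point by its Milnor fibre. The result is an irreducible flexible sextic with set of singularities $\Sigma$.

**The surgery.** Let $t$ be large, and let $N$ be a bidisk over $\{|x|\le t+1\}$ whose vertical radius is much larger than $t^2$. We take the smoothing at infinity to be disjoint from $N$.

Over the annulus $t\le|x|\le t+1$, the sheets are nearly constant in the coordinate $y/x^2$. This identifies the curve over the annulus with $S^1\times T$, where $T$ is the trivial tangle of three strings in $D^2\times[0,1]$.

Replace the two strings of color $b$ by the following tangle. Join their two inner ends by an arc, join their two outer ends by another arc, and insert $p$ half twists between these two arcs. Call the resulting three-string tangle $T'$. Since $p$ is odd, each of its strings runs from the inner disk to the outer one.

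Replacing $S^1\times T$ by $S^1\times T'$ therefore gives an oriented surface $C$. It has the same degree, Euler characteristic, and singularities as before, and it is still irreducible. So $C$ is a flexible sextic.

**The dihedral covering.** Inserting $p$ half twists does not change the boundary values of a coloring modulo $p$. Hence $T'$ has a coloring equal to $(a,b,b)$ on the inner disk and to $(a,a,a)$ on the outer one.

The $S^1$-factor is represented by a loop $\{|x|=t,\ y=\Lambda x^2\}$ with $\Lambda$ large. In the complement of $\Gamma$ over $\{|x|\le t\}$, this loop is homotopic to the square of the product of the three meridians. A product of three reflections is a reflection, so $\rho$ kills the loop.

Thus the coloring of $T'$ extends $\rho$ to $\pi_1(N\smallsetminus C)$. The link $C\cap\partial N$ is a closed braid. Its group is generated by the three outer meridians, all of which go to the reflection $a$. So $\rho$ extends over the rest of $\mathbb P^2\smallsetminus C$ by the linking number modulo $2$, with values in the subgroup generated by this reflection.

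**The homological type.** Squares of meridians are killed by $\rho$. Its restriction to the subgroup of index two therefore defines a class $\alpha\in H^1(X^\circ;\mathbb F_p)$. This class is already nonzero over the part $|x|\le t$ of $N$.

The resolved double covering of that part is the Milnor fibre of a simple elliptic surface singularity, so it is simply connected. Hence $\alpha$ is nontrivial on the link of some singular point. By (4), some $x\in\Sigma\smallsetminus p\Sigma$ is divisible by $p$ in $L$.

The lattice $\Sigma+\mathbb Z\,\frac xp$ is even and negative definite. It has rank $6$, $7$, or $8$, and its discriminant group has order $3$, $2$, or $1$, respectively. It is therefore $\mathbf E_6$, $\mathbf E_7$, or $\mathbf E_8$. These lattices have no proper integral extensions of finite index, so it equals $R$. ∎

### 5.3. Concluding remarks

**5.3.1. The isotopy problem.** By Theorem 1.1.1, a non-algebraic symplectic sextic with simple singularities, if one exists, cannot be detected by its singularities, its combinatorial data, or its homological type. The theorem also names the only algebraic candidate, up to conjugation, to which a given symplectic sextic can be isotopic. Our argument does not produce the isotopy.

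**5.3.2. Singularities of flexible curves.** The curves of Theorem 1.1.4 have non-algebraic homological types, but their sets of singularities do occur on algebraic sextics. We do not know whether a flexible sextic can have a new set of singularities. By Theorem 1.1.2 and Corollary 1.1.3, such a set would come from an algebraic one by the substitutions (1), and the curve would admit a dihedral covering of degree $6$ or $10$.
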